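\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Diff}{\operatorname{Diff}}

\begin{document}
\title[An obstruction to integrable approximation]{An obstruction to integrable approximation of zero entropy surface maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a smooth area preserving diffeomorphism of the closed $2$-disk which has zero topological entropy, but is not a $C^{1,\eps}$-limit of area preserving maps with a Morse, Morse--Bott or real analytic first integral, nor of autonomous maps. Such examples exist in the Hamiltonian group of every compact oriented surface other than the sphere, and among Reeb flows in dimension three. For these notions of integrability, this answers A.~Katok's question on zero entropy conservative systems in the negative. The obstruction is the Mather invariant of a saddle connection.
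\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main result}
Katok posed the following problem \cite[Problem 1]{K2}.
\begin{quote}
\emph{Can every conservative surface map, or conservative three-dimensional flow, of zero topological entropy be approximated by integrable systems?}
\end{quote}
Bramham \cite{B} gave evidence for a positive answer by showing that every irrational pseudo-rotation of the disk is a uniform limit of periodic diffeomorphisms. As he points out, the natural topologies for the problem are at least as fine as $C^{1,\eps}$. In these the entropy is lower semi-continuous \cite{K1}, so the problem asks whether entropy is the only obstruction to integrable approximation. We exhibit another one.

Smooth means $C^\infty$. A \emph{first integral} of a map or flow is a smooth invariant function. A function is \emph{flat} at a point if all its derivatives of positive order vanish there, and is \emph{of finite type} if it is nowhere flat. Morse functions, and non-constant Morse--Bott or real analytic functions, are of finite type. An area preserving map with a first integral of finite type has zero entropy, by \cite{K1} and lemma \ref{L:integral} below.

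For a compact oriented surface $\Sigma$ with area form $\omega$, let $\Diff^\infty(\Sigma,\omega)$ be the group of smooth diffeomorphisms preserving $\omega$. Let $\Ham(\Sigma,\omega)$ be the subgroup generated by time-dependent Hamiltonians that are locally constant on $\partial\Sigma$ at each time.

\begin{theorem}[Main result]\label{T:main}
Let $(\Sigma,\omega)$ be a compact connected oriented surface other than the sphere. Arbitrarily $C^\infty$-close to the identity there exists $f\in\Ham(\Sigma,\omega)$ with the following properties.
\begin{enumerate}
\item The topological entropy of $f$ is zero.
\item For each $\eps\in(0,1)$, $f$ has a $C^{1,\eps}$-neighborhood $\mathcal U$ in $\Ham(\Sigma,\omega)$ such that every $g\in\mathcal U$ has a hyperbolic fixed point at which all first integrals of all iterates $g^j$, $j\geq1$, are flat.
\end{enumerate}
If $\partial\Sigma\neq\emptyset$, for example if $\Sigma$ is the disk, then $\mathcal U$ can be taken to be a neighborhood in $\Diff^\infty(\Sigma,\omega)$.
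\end{theorem}

Thus no iterate of any $g\in\mathcal U$ has a first integral of finite type. Nor is any iterate the time-one map of an autonomous Hamiltonian $K$, however degenerate. Indeed, a hyperbolic fixed point of such a map is a non-degenerate critical point of the first integral $K$. A fortiori, $f$ is not a limit of such maps in any $C^r$-topology, $2\le r\le\infty$.

The same examples apply to the half of Katok's problem that concerns flows.

\begin{theorem}\label{T:reeb}
Let $M$ be an oriented circle bundle with non-zero Euler number over a closed oriented surface of positive genus. Then $M$ carries a smooth Reeb vector field of zero topological entropy which, for each $\eps\in(0,1)$, is not a $C^{1,\eps}$-limit of smooth Reeb vector fields with first integrals of finite type.
\end{theorem}

Without the contact condition there is a much softer obstruction, which survives in the $C^0$-topology. Following \cite{EG}, call a first integral \emph{stratified} if its critical values are isolated and its critical levels are Whitney stratified sets of positive codimension. Such an integral may have flat points.

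\begin{theorem}\label{T:S3}
There is a smooth, nowhere vanishing, volume preserving vector field on $S^3$ of zero topological entropy which is not a $C^0$-limit of smooth vector fields with stratified first integrals.
\end{theorem}

We should say what is not proved. In \cite{B,BK} a map is called integrable as soon as it has a first integral that is not constant on any open set. The maps in theorem \ref{T:main} do have such integrals, flat along their separatrices, so we do not decide the problem for that weaker notion. (For it, the usual argument that integrable maps have zero entropy is not available either, since a transverse homoclinic point only forces flatness.) Theorem \ref{T:main} also leaves open the sphere, the $C^1$-topology, and approximation by non-Hamiltonian maps on closed surfaces.

\subsection{Idea of the proof}
A saddle connection carries two canonical time functions, one from linearizing at each end. Their discrepancy is the Mather invariant. A first integral that is not flat at the ends forces the invariant to be trivial. Non-triviality is a $C^{1,\eps}$-open condition as long as the connection persists, which it must if it lies in $\partial\Sigma$.

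The first difficulty is to produce a non-trivial invariant without producing entropy. Start with a Hamiltonian flow and apply a small kick $\psi$ on a saddle connection. Nearby orbits return, and the saddles shear them more and more strongly, so one expects chaos. We apply the kick $\psi^{-1}$ further along. The return map becomes
\[
\psi\,T_2\,\psi^{-1}\,T_1,
\]
where $T_1,T_2$ are twists of a cylinder, determined by the times taken to travel between the kicks. These times tend to infinity at the separatrix, but only their values modulo $1$ matter. By placing two obstacles in the flow we turn them into staircase functions that are integers outside thin windows. The windows for $T_1$ alternate with those for $T_2$. Hence $T_1$ and $\psi T_2\psi^{-1}$ have disjoint supports, and the entropy is zero.

The second difficulty is that on a closed surface the connection can be broken. We use a graph of separatrices of genus one in which either way of breaking it opens a closed channel that avoids the obstacles. In an integrable map each wall of this channel is a homoclinic loop with trivial Mather invariant. This gives two formulas for the width of the channel, and they contradict the preservation of area.

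\subsection{Related results}
Bramham's theorem was reproved and extended to $C^1$ maps by Le Calvez \cite{LC}. The topological structure of zero entropy area preserving maps in genus zero is described in \cite{FH,LT}. Brandenbursky and Khanevsky \cite{BK} found zero entropy maps that are not $C^0$-limits of \emph{autonomous} maps, and Khanevsky \cite{Kh} has a counterpart for the Hofer metric. Their examples rest on a different, global, obstruction, which does not address approximation by non-autonomous integrable maps. The use of integer rotation times to make two maps commute appears in \cite{BK}.

The Mather invariant comes from one-dimensional dynamics, where it is the obstruction to embedding a map in a flow; see \cite{Y,EN}. The classical obstruction to analytic first integrals is the crossing of separatrices \cite{Mo,Cr}. In our examples the separatrices do not cross. For Morse--Bott integrable Hamiltonian and Reeb flows see \cite{BF,GHS}, and for the vanishing of their entropy see \cite{P}.

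Theorem \ref{T:S3} has little that is new. It is known that plugs \cite{W,Ku} realize any knot as a closed orbit of a zero entropy flow \cite{HR,Me}, and Etnyre and Ghrist \cite{EG} showed that a figure-eight orbit excludes stratified integrals. We add only that the orbit can be made to persist.

\section{Saddle connections}

We define $X_H$ by $\omega(X_H,\cdot)=dH$. Thus $H=h$ generates $\partial_t$ if $\omega=dt\wedge dh$, and $H=xy$ generates $x\partial_x-y\partial_y$ if $\omega=dx\wedge dy$.

Let $g$ be a smooth map preserving an area form. A \emph{saddle} is a hyperbolic fixed point $p$ with positive eigenvalues. A \emph{branch} of $p$ is one half of its stable or unstable manifold, with $p$ removed. We allow $g$ to be defined only on an open set; branches then consist of points whose relevant half orbit stays in that set. If $p\in\partial\Sigma$ we consider only the branches contained in $\partial\Sigma$.

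Let $W$ be a branch, and $\mu$ the eigenvalue tangent to it. By Sternberg's theorem \cite{S}, the invariant manifold containing $W$ has a smooth coordinate $\kappa$, unique up to a constant factor, with $\kappa\circ g=\mu\kappa$.

\begin{definition}
The \emph{time function} of $W$ is $\theta_W=\log|\kappa|/\log\mu$. It is defined up to an additive constant and satisfies $\theta_W\circ g=\theta_W+1$. A curve that is both an unstable and a stable branch is a \emph{connection}. Its \emph{Mather invariant is trivial} if its two time functions differ by a constant.
\end{definition}

\begin{lemma}\label{L:integral}
Let $F$ be a first integral of $g$ that is not flat at the saddles $p$ and $q$, possibly equal. Let $W$ be a branch of $p$ and $W'$ a branch of $q$.
\begin{enumerate}
\item If $W$ and $W'$ have a common point, then their arcs through this point coincide near it.
\item If they share an arc from $z$ to $g(z)$, then $\theta_W-\theta_{W'}$ is constant on this arc.
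\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates near $p$ in which the area form is $dx\wedge dy$, the invariant manifold containing $W$ is $\{y=0\}$, and $x$ restricts to $\kappa$ on it. Since $g$ preserves area,
\[
g(x,y)=\big(\mu x+O(y),\ \mu^{-1}y+O(y^2)\big).
\]
Let $\sum a_j(x)y^j$ be the Taylor expansion of $F-F(p)$ in $y$. As $F$ is not flat at $p$, there is a least $k$ for which $a_k$ has non-zero germ at $0$. Invariance gives $a_k(\mu x)=\mu^ka_k(x)$. Differentiating $k$ times shows that $a_k^{(k)}$ is constant, and the lower derivatives vanish at $0$. So $a_k(x)=cx^k$ with $c\ne0$, and $k\geq1$ because $a_0(0)=0$.

Hence near a point $(x,0)$ with $x\neq0$ we can write $F-F(p)=\pm\rho^k$, where $\rho$ is a smooth defining function for $\{y=0\}$. Along this curve
\[
X_\rho=\pm|c|^{1/k}x\,\partial_x=\pm c_W\,\partial/\partial\theta_W
\]
for a constant $c_W>0$. Applying iterates of $g$, the same description holds at every point of $W$, with the same $k$ and $c_W$. The same is true of $W'$.

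At a common point $F(p)=F(q)$, and locally both arcs equal the level set of $F$. This proves (1). The integer $k$ and the function $|\rho|$ are determined by $F$, so $d\theta_W/d\theta_{W'}$ is constant along a common arc. Both functions increase by $1$ from $z$ to $g(z)$, which proves (2).
\end{proof}

We say that $g_n\to f$ \emph{with $C^{1,\eps}$ bounds} if $g_n\to f$ in $C^1$ and the sequence is bounded in $C^{1,\eps}$. The symbol $o(1)$ denotes a quantity tending to $0$ as $n\to\infty$, uniformly in all other variables.

\begin{lemma}\label{L:passage}
Suppose that $f(x,y)=(\mu x,\mu^{-1}y)$, $\mu>1$, on a neighborhood of a closed square $N$ centered at $0$. Let $g_n\to f$ with $C^{1,\eps}$ bounds, each $g_n$ smooth and preserving some area form. For large $n$, $g_n$ has a saddle near $0$ with expanding eigenvalue $\mu_n\to\mu$, and the following hold.
\begin{enumerate}
\item There are coordinates $(x_n,y_n)$, converging to $(x,y)$ in $C^1$, whose axes are the local invariant manifolds. For every orbit segment $z,\dots,g_n^m(z)$ in $N$,
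\[
x_n(g_n^mz)=(1+o(1))\mu_n^{m}x_n(z),\qquad y_n(g_n^mz)=(1+o(1))\mu_n^{-m}y_n(z).
\]
\item Compact arcs of the branches of $f$ are $C^1$-limits of arcs of the corresponding branches of $g_n$. For suitable additive constants the time functions converge uniformly on these arcs.
\end{enumerate}
Statement (2) also holds for the boundary branches of a saddle on $\partial\Sigma$.
\end{lemma}

\begin{proof}
By the stable manifold theorem \cite{HPS}, the local invariant manifolds are graphs $x=a_n(y)$ and $y=b_n(x)$, where $a_n,b_n\to0$ with $C^{1,\eps}$ bounds. Put $x_n=x-a_n(y)$ and $y_n=y-b_n(x)$. In these coordinates
\[
|Dg_n(z)-Dg_n(0)|\le\min\big(C|z|^\eps,o(1)\big)\le o(1)|z|^{\eps/2}.
\]
As the axes are invariant, $x_n(g_nz)=\mu_nx_n(z)\big(1+o(1)|z|^{\eps/2}\big)$, and likewise for $y_n$. Along an orbit segment in $N$, $|x_n|$ increases and $|y_n|$ decreases geometrically. So $\sum_i|g_n^iz|^{\eps/2}$ is uniformly bounded, and (1) follows by taking products.

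On the local unstable manifold a linearizing coordinate is given by $\lim_m\mu_n^m\,x_n\circ g_n^{-m}=(1+o(1))x_n$. The stable manifold is treated in the same way. A compact arc of a branch is the image of a local one under a fixed iterate, so (2) follows. For boundary branches apply the same argument to the restrictions of the maps to $\partial\Sigma$.
\end{proof}

\section{Staircase Hamiltonians}\label{S:model}

We first choose a function $H_0$ on $\Sigma$ that vanishes on a graph $G$ with two vertices $p,q$. These will be non-degenerate critical points, and the only critical points on $G$. Edges are oriented by $X_{H_0}$.

\smallskip
\noindent\textbf{Surfaces with boundary.} Let $G$ be the union of a boundary circle and an arc $e_0$ that is transverse to it and cuts off a disk. Near $G$ let $H_0$ have opposite signs on the two sides of $e_0$. On the disk one can take $H_0=v(1-u^2-v^2)$. Name the vertices so that $e_0$ runs from $q$ to $p$. Both boundary arcs then run from $p$ to $q$. Let $e$ be the one adjacent to $\{H_0>0\}$.

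\smallskip
\noindent\textbf{Closed surfaces.} Let $G$ be the zero set of $H_0=\cos u+\cos v$ on $\R^2/2\pi\Z^2$. A neighborhood of $G$ is a torus with two holes, and we embed it in $\Sigma$. There are two edges $e,e_0$ from $p$ to $q$, and two edges $e',e''$ from $q$ to $p$. Each of the two regions bounded by $G$ in the torus is a square containing all four edges in its boundary. So with suitable names, the level curves near $G$ follow the edges in the cyclic orders
\begin{equation}\label{E:order}
e,\,e',\,e_0,\,e''\quad\text{if }H_0>0,\qquad\qquad e,\,e'',\,e_0,\,e'\quad\text{if }H_0<0.
\end{equation}

In both cases we cut off $H_0$ outside a small neighborhood of $G$. By Moser's theorem (see \cite{Ba} for surfaces with boundary), any two area forms agree up to a diffeomorphism and a constant factor. We may therefore choose $\omega$ so that near $p$ and near $q$ there are coordinates with
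\[
H_0=xy,\qquad\omega=dx\wedge dy.
\]

Choose short transversals $\ell_1$ to $e$ and $\ell_2$ to $e_0$, parameterized by the value $h$ of $H_0$. If $\partial\Sigma\ne\emptyset$, then $\ell_1$ consists of two half segments, $h\geq0$ on $e$ and $h\le0$ on the other boundary arc. For small $h\neq0$ the level curve near $G$ is a closed orbit meeting each $\ell_i$ once. Throughout we write
\[
s=-\log|h|.
\]

\begin{theorem}\label{T:stairs}
There exist $h_*>0$ and a smooth function $H$, equal to $H_0$ outside two small disks centered on $e_0$ on either side of $\ell_2$, with the following properties.
\begin{itemize}
\item \textbf{Closed orbits:} For $0<|h|<h_*$, the orbit of $X_H$ through the point $h$ of $\ell_1$ is closed and meets each of $\ell_1,\ell_2$ once.
\item \textbf{Trapping:} The orbit through $\ell_2\cap e_0$ is non-constant and converges to zeros of $X_H$ in both time directions.
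\item \textbf{Staircases:} For $0<|h|<h_*$ let $\tau_1(h)$ be the travel time from $\ell_1$ to $\ell_2$, and $\tau_2(h)$ the travel time from $\ell_2$ to $\ell_1$. Then $\tau_1(h)\in\Z$ unless $s\in8\Z+[0,1]$, and $\tau_2(h)\in\Z$ unless $s\in8\Z+[4,5]$.
\end{itemize}
\end{theorem}

We prove this in section \ref{S:construction}. Let $\phi^t$ be the flow of $H$, and let $\lambda$ be the reciprocal of a large integer. The flow boxes
\[
B_i=\{\phi^t(z)\mid z\in\ell_i,\ |H(z)|<h_*,\ 0\le t<\lambda\},\qquad i=1,2,
\]
are disjoint, and carry coordinates $(t,h)$ with $\omega=dt\wedge dh$ and $H=h$.

Choose bump functions $a\not\equiv0$ compactly supported in $(0,\lambda)$, and $\zeta$ compactly supported in $(-h_*,h_*)$ with $\zeta(0)=1$. Let $\psi$ be the time-$\eta$ map of the Hamiltonian $h\,a(t)\zeta(h)$. It preserves $\{h=0\}$ and each of its sides. Since $\dot h=-h\,a'(t)\zeta(h)$, for small $\eta>0$ we have
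\begin{equation}\label{E:kick}
|s\circ\psi-s|<1.
\end{equation}
On $\{h=0\}$ it restricts to the time-$\eta$ map $\psi_0\neq\mathrm{id}$ of $a(t)\partial_t$.

\begin{definition}
Let $\Psi$ equal $\psi$ on $B_1$, $\psi^{-1}$ on $B_2$, and the identity elsewhere. Set
\[
f=\Psi\circ\phi^\lambda\in\Ham(\Sigma,\omega).
\]
\end{definition}

By taking $\lambda$ and then $\eta$ small, we can generate $f$ by an arbitrarily $C^\infty$-small Hamiltonian supported near $G$. Near $p$ and $q$ we have $f(x,y)=(e^\lambda x,e^{-\lambda}y)$.

Parameterize the connection $e$ by the flow time $t\in\R$ from $\ell_1$. Then $f(t)=\psi_0(t+\lambda)$, with $\psi_0$ extended by the identity. Near $p$ the coordinate $|x|$ is proportional to $\exp(t)$, and near $q$ the coordinate $|y|$ is proportional to $\exp(-t)$. So the unstable and stable time functions of $e$ are given by
\begin{equation}\label{E:times}
\lambda\theta^u(t)=t\quad(t\le0),\qquad\qquad\lambda\theta^s(t)=t\quad(t\geq0).
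\end{equation}
For $-\lambda\le t\le0$ it follows that $\lambda(\theta^s-\theta^u)(t)=\psi_0(t+\lambda)-(t+\lambda)$. Thus
\begin{equation}\label{E:mather}
\theta^s-\theta^u\text{ is an $f$-invariant, non-constant function on }e.
\end{equation}

\section{Proof of theorem \ref{T:main}}

\begin{proposition}
The topological entropy of $f$ is zero.
\end{proposition}

\begin{proof}
By the variational principle it suffices to show that each ergodic invariant probability measure $\nu$ has zero entropy. Points of $B_1\cup B_2$ with $h=0$ are not recurrent, so they form a $\nu$-null set. All other points of $B_2$ later visit $B_1$.

If $\nu(B_1)=0$, then $\nu(B_2)=0$, and $f=\phi^\lambda$ almost everywhere. Flows on compact surfaces have zero entropy \cite{Yo}, so we are done.

Suppose that $\nu(B_1)>0$. Identify each $B_i\setminus\{h=0\}$ with $\R/\lambda\Z\times\{0<|h|<h_*\}$, and put
\[
T_i(t,h)=(t-\tau_i(h),h).
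\]
The $\phi^\lambda$-orbit of $(t,h)\in B_1$ next meets $B_1\cup B_2$ at the point $T_1(t,h)\in B_2$. In the same way $T_2$ describes the passage from $B_2$ to $B_1$. The first return map of $f$ to $B_1\setminus\{h=0\}$ is therefore
\[
R=(\psi T_2\psi^{-1})\circ T_1.
\]
Since $\Z\subset\lambda\Z$, the map $T_1$ is the identity outside $A_1=\{s\in8\Z+[0,1]\}$. Likewise $\psi T_2\psi^{-1}$ is the identity outside
\[
A_2=\psi\big(\{s\in8\Z+[4,5]\}\big)\subset\{s\in8\Z+[3,6]\},
\]
where we used (\ref{E:kick}). The sets $A_1$ and $A_2$ are disjoint. So $R$ equals $T_1$ on $A_1$, equals $\psi T_2\psi^{-1}$ on $A_2$, and is the identity elsewhere. Any ergodic measure for $R$ is thus carried by a fixed point, or by a circle on which $R$ is conjugate to a rotation. It has zero entropy, and by Abramov's formula so does $\nu$.
\end{proof}

For closed surfaces we need the following local statement, which is proved in section \ref{S:broken}. Let $V$ be a regular neighborhood of the graph $G'=e\cup e'\cup e''\cup\{p,q\}$, and $V'$ an open set containing the closures of $V$ and $f(V)$.

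\begin{proposition}\label{P:local}
Let $\Sigma$ be closed. Let $g_n:V\to V'$ be smooth embeddings converging to $f$ with $C^{1,\eps}$ bounds. Suppose that there are $1$-forms $\alpha_n$ on $V'$ such that $d\alpha_n$ is an area form and $g_n^*\alpha_n-\alpha_n$ is exact on $V$. Then for large $n$, every first integral of $g_n$ is flat at one of the saddles $p_n,q_n$ near $p,q$.
\end{proposition}

\begin{proof}[Proof of theorem \ref{T:main}]
Only (2) remains. If it fails, there is a sequence $g_n\to f$ in $C^{1,\eps}$, in the relevant group, such that at each of the saddles $p_n,q_n$ some first integral of some iterate of $g_n$ is not flat. A generic linear combination $F$ of these two integrals is flat at neither saddle, and is invariant under some $g_n^j$. Then
\[
F_n=\sum_{i=0}^{j-1}\big(F\circ g_n^i-F(p_n)\big)^2\big(F\circ g_n^i-F(q_n)\big)^2
\]
is a first integral of $g_n$ itself. It vanishes at both saddles and dominates its first term, so it is flat at neither.

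Suppose that $\partial\Sigma\neq\emptyset$. For large $n$, the restriction of $g_n$ to the boundary circle in $G$ has exactly the two fixed points $p_n,q_n$. The arc between them near $e$ is a connection. By lemma \ref{L:integral} its Mather invariant is trivial. By lemma \ref{L:passage}(2), $\theta^s-\theta^u$ is then constant on $e$, contradicting (\ref{E:mather}).

Suppose that $\Sigma$ is closed. Take $V'$ to be a neighborhood of $G'$ on which $\omega$ has a primitive $\alpha$. Let $c$ be a loop in $G'$. The period $\int_c(g_n^*\alpha-\alpha)$ tends to $0$, because $f$ preserves each edge of $G'$. It equals the area of a cylinder in $V'$ from $c$ to $g_n(c)$. A Hamiltonian isotopy to $g_n$ gives another such cylinder in $\Sigma$, of area zero. Together they form a closed surface, so the period is an integer multiple of the area of $\Sigma$. It therefore vanishes for large $n$. Applying this to generators of $H_1(G')$ shows that $g_n^*\alpha-\alpha$ is exact on $V$. Now $F_n$ contradicts proposition \ref{P:local}.
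\end{proof}

\section{Broken connections}\label{S:broken}

We prove proposition \ref{P:local}. Suppose that, along a subsequence, $g_n$ has a first integral that is flat at neither saddle. We may assume that $d\alpha_n$ defines the same orientation as $\omega$. Areas below are measured with $d\alpha_n$.

Fix squares $N_p,N_q\subset V$ of the form $[-2r,2r]^2$, disjoint from the boxes $B_i$, to which lemma \ref{L:passage} applies. Choose compact arcs $I_p\subset e$ and $I_q=f^j(I_p)$ lying in $(-r,r)^2$ near $p$ and $q$ respectively, each containing three fundamental intervals of $f$. Let $I\subset e$ be the arc spanning them. Choose $J_q,J_p,J\subset e'$ in the same way.

Near $I$ and near $J$ we use flow coordinates $(t,h)$ for $H$. Let $U,S$ be the unstable branch of $p_n$ and the stable branch of $q_n$ that follow $e$. Let $U',S'$ be the unstable branch of $q_n$ and the stable branch of $p_n$ that follow $e'$. Over $I$, respectively $J$, these are graphs of functions of $t$ that tend to $0$ in $C^1$. Let $d_n(t)$, $t\in I$, be the height of $U$ minus the height of $S$.

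\smallskip
\textbf{Step 1: The connection breaks.} By lemma \ref{L:integral}(1), $d_n$ vanishes either identically or nowhere. If it vanished identically for infinitely many $n$, lemmas \ref{L:integral}(2) and \ref{L:passage}(2) would contradict (\ref{E:mather}). Passing to a subsequence, we assume that $d_n>0$. By (\ref{E:order}),
\begin{equation}\label{E:sectors}
\text{$e$ and $e'$ bound a sector with $H>0$ at $q$, and a sector with $H<0$ at $p$.}
\end{equation}
The case $d_n<0$ is identical, with $e''$ in place of $e'$ and the two signs exchanged.

\smallskip
\textbf{Step 2: The two gaps have equal area.} Write $g_n^*\alpha_n-\alpha_n=d\sigma$. If $z$ lies on a branch of a saddle $o$, then along this branch
\[
\int_z^{g_nz}\alpha_n=\int_o^z(g_n^*\alpha_n-\alpha_n)=\sigma(z)-\sigma(o).
\]
Take a vertical segment from $S$ to $U$. Together with its image under $g_n$ it bounds a fundamental quadrilateral in the strip between $S$ and $U$. By Stokes' theorem and the last formula, this quadrilateral has area
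\[
\delta=\sigma(p_n)-\sigma(q_n)>0.
\]
The same computation along $e'$ gives the signed area $\sigma(q_n)-\sigma(p_n)=-\delta$. So $U'$ and $S'$ do not coincide over $J$, and by lemma \ref{L:integral}(1) they are disjoint there. Hence $S'$ lies above $U'$, and a fundamental quadrilateral between them also has area $\delta$.

\smallskip
\textbf{Step 3: The walls close up.} Work in $N_q$, with signs chosen so that $e$ is the positive $y$-axis and $e'$ the positive $x$-axis. In the coordinates of lemma \ref{L:passage}, $S$ and $U'$ are half axes. By (\ref{E:sectors}) and step 2, the arc of $U$ over $I_q$ and the arc of $S'$ over $J_q$ both lie in
\[
Q=\{0<x_n<r,\ 0<y_n<r\}.
\]
Let $O$ be the space of maximal orbit segments of $g_n$ in $Q$. Along such a segment $x_n$ increases and $y_n$ decreases geometrically, so the segments meeting a compact subset of $Q$ have bounded length. Hence $O$ is a connected surface, and it inherits the area form.

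Let $Z\subset O$ be the image of the open strip between $S$ and $U$ over $I_q$. It is an open annulus of area $\delta$. Its boundary in $O$ is a circle $C$, the image of the arc of $U$. In the same way the strip between $U'$ and $S'$ over $J_q$ gives an annulus $Z'$ of area $\delta$, bounded by the image $C'$ of the arc of $S'$.

By lemma \ref{L:passage}(1), $x_ny_n$ is constant along orbit segments up to a factor $1+o(1)$. So both annuli contain all segments on which $x_ny_n$ is sufficiently small, and $Z\cap Z'\ne\emptyset$. Also $x_ny_n=o(1)$ on both, so $Z\cup Z'\neq O$.

We claim that $C$ meets $C'$. Suppose not. If $C\cap Z'=\emptyset$, then the connected set $Z'$ lies in $Z$. Then $C'\subset Z$ too, and $Z$ has larger area than $Z'$, which is false. So $C$ meets $Z'$, and being disjoint from $C'$ it lies in $Z'$. By symmetry $C'\subset Z$. But then $Z\cup Z'$ is open and closed in $O$, a contradiction.

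By lemma \ref{L:integral}(1), applied to the branches $U$ and $S'$ of $p_n$, the set $C\cap C'$ is open in $C$. Therefore $C\subset C'$. This means that the arc of $U$ over $I_q$ lies on $S'$. By lemma \ref{L:integral}(2),
\begin{equation}\label{E:loop}
\theta_{S'}-\theta_U\text{ is constant on the arc of $U$ over }I_q.
\end{equation}

\smallskip
\textbf{Step 4: Two formulas for the gap.} Let $z$ be the point of $U$ over $t\in I_q$. Follow its orbit in $Q$ to a point $w=g_n^m(z)$ of $S'$ over $J_q$. On $e'$ we have $f=\phi^\lambda$, so the stable time function of $e'$ is the flow time divided by $\lambda$. In $N_q$ this is $\lambda^{-1}\log x$ plus a constant. As $\log x(w)$ is bounded, lemma \ref{L:passage}(2) lets us normalize $\theta_{S'}$ so that
\[
\theta_{S'}(w)=\frac{\log x_n(w)}{\log\mu_n}+o(1).
\]
Subtracting $m$ and using lemma \ref{L:passage}(1), we get
\[
\theta_{S'}(z)=\frac{\log x_n(z)}{\log\mu_n}+o(1).
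\]
By (\ref{E:loop}) and lemma \ref{L:passage}(2) there are thus constants $c_n$ with
\[
\log x_n(z)=\lambda\theta^u(t)+c_n+o(1).
\]
The function $x_n$ vanishes on $S$, and converges in $C^1$ to $x=h/y$, which is a constant multiple of $h\exp(t)$. So $x_n(z)$ is a constant multiple of $(1+o(1))\,d_n(t)\exp(t)$. We conclude that for some constants $a_n>0$,
\begin{equation}\label{E:gapq}
d_n(t)=(1+o(1))\,a_n\exp\big(\lambda\theta^u(t)-t\big)\qquad(t\in I_q).
\end{equation}

Now $S$ lies below $U$, and $U'$ lies below $S'$. By the second half of (\ref{E:sectors}), steps 3 and 4 therefore apply at $p$ to the inverse maps, with $S,U'$ in the roles of $U,S'$. For the point $z$ of $S$ over $t\in I_p$ they give $\log|y_n(z)|=-\lambda\theta^s(t)+c_n'+o(1)$. In $N_p$ the function $y=h/x$ is a constant multiple of $h\exp(-t)$. So for some constants $b_n>0$,
\begin{equation}\label{E:gapp}
d_n(t)=(1+o(1))\,b_n\exp\big(t-\lambda\theta^s(t)\big)\qquad(t\in I_p).
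\end{equation}

\smallskip
\textbf{Step 5: The contradiction.} Write $M:I_p\to I_q$ for the restriction of $f^j$. By (\ref{E:times}), for $t\in I_p$,
\[
\lambda\theta^u(M(t))=t+j\lambda,\qquad\lambda\theta^s(t)=M(t)-j\lambda.
\]
Substituting in (\ref{E:gapq}) and (\ref{E:gapp}), both $d_n(M(t))$ and $d_n(t)$ are asymptotic to multiples of $\exp(t-M(t))$. In fact
\begin{equation}\label{E:ratio}
d_n(M(t))=(1+o(1))\,\frac{a_n}{b_n}\,d_n(t).
\end{equation}

On the other hand $f^j$ preserves $dt\wedge dh$, so along $I_p$ its derivative is upper triangular with diagonal entries $M'$ and $1/M'$. Fix $t$ in the interior of $I_p$. The map $g_n^j$ takes the vertical segment from $S$ to $U$ over $t$ to a curve from $S$ to $U$. The difference of its endpoints is $d_n(t)\big(O(1),\,1/M'(t)+o(1)\big)$. Since the slope of $S$ tends to $0$, there are $t_n\to M(t)$ with
\[
d_n(t_n)=(1+o(1))\,d_n(t)/M'(t).
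\]
By (\ref{E:gapq}), $d_n(t_n)/d_n(M(t))\to1$. Comparing with (\ref{E:ratio}), we find $M'(t)=\lim b_n/a_n$ for every such $t$. So $\theta^s-\theta^u$ is affine on $I_p$. Being $f$-invariant, it is constant. This contradicts (\ref{E:mather}) and proves proposition \ref{P:local}.\qed

\section{Construction of the staircase Hamiltonians}\label{S:construction}

We prove theorem \ref{T:stairs}. The disk upstream of $\ell_2$ affects only $\tau_1$, and the disk downstream affects only $\tau_2$. We treat the first. The second is the same with the windows shifted by $4$.

Call a function $w(s)$, defined for large $s$, \emph{admissible} if $|w^{(j)}(s)|\le C_js^{-2}$ for every $j\geq0$. The travel time for $H_0$ is a smooth function of $h$ on each side of $0$, plus a term $s$ for each saddle passed. So it is $e^s$ times an admissible function.

\subsection{Inserting an obstacle}
Take flow coordinates $(t,h)$ for $H_0$ centered at a point of $e_0$, and write $t=r\cos\vartheta$, $h=r\sin\vartheta$. For a small $r_0>0$ put $y=(r^2-r_0^2)/2$. Then
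\[
\omega=dy\wedge d\vartheta,\qquad H_0=\chi_0(y)\sin\vartheta,\qquad\chi_0(y)=\sqrt{2y+r_0^2}.
\]
Choose a smooth function $\chi$ that vanishes for $y\le0$, equals $e^{-1/y}$ for small $y>0$, has $\chi'>0$ for $y>0$, and equals $\chi_0$ for $y\geq r_0^2$. Replace $H_0$ by
\[
H_1=\chi(y)\sin\vartheta.
\]
The disk $\{y\le0\}$ now consists of zeros, and the orbits on the $t$-axis converge to it in one time direction. This gives the trapping property.

Consider the levels $h>0$. The levels $h<0$ are treated separately, in the same way, in the lower half of the disk. Put $Y=\chi^{-1}$ and $Y_0=\chi_0^{-1}$. The level curves of $H_1$ are the graphs $y=Y(h/\sin\vartheta)$, which still cross the disk. This gives the closed orbit property.

Along level curves given as graphs $y=y(\vartheta,h)$ with $\partial_hy>0$, the element of time is
\begin{equation}\label{E:dt}
\partial_hy\,|d\vartheta|=-e^s\,\partial_sy\,|d\vartheta|.
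\end{equation}
Put $Z(\sigma)=(Y-Y_0)(e^{-\sigma})$. By (\ref{E:dt}) the obstacle changes the travel time by
\[
-e^s\int_0^\pi Z'(s+\log\sin\vartheta)\,d\vartheta.
\]
The function $Z$ vanishes for $\sigma$ near $-\infty$, and equals $1/\sigma+(r_0^2-e^{-2\sigma})/2$ for large $\sigma$. Hence $|Z^{(j)}(\sigma)|\le C_j(1+|\sigma|)^{-2}$ for all $j\geq1$. Moreover
\[
(1+|s+\log\sin\vartheta|)^{-2}\le(1+|\log\sin\vartheta|)^2(1+s)^{-2},
\]
and the right side is integrable in $\vartheta$. So the travel time from $\ell_1$ to $\ell_2$ for $H_1$ is $e^sw_1(s)$, with $w_1$ admissible.

\subsection{Adjusting the travel time}
For $n\geq1$ and a constant $A>0$, put
\[
\tau(s)=\lceil Ae^{8n}n^{-2}\rceil\qquad\text{for }s\in[8n+1,8n+8].
\]
Interpolate across the windows $8\Z+[0,1]$ using translates of one fixed smooth monotone step function. Then $e^{-s}\tau(s)$ is admissible. If $A$ is large, the admissible function
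\[
w=e^{-s}\tau-w_1
\]
is non-negative for large $s$. It remains to add $e^sw(s)$ to the travel time.

Choose a smooth function $b$ with values in $[0,1]$, compact support in $(0,\pi)$, and integral $\beta>0$. Let $\Theta\subset(0,\pi)$ be a compact interval containing the support in its interior. Fix $s_0$ so large that for $s\geq s_0$ we have $w(s)\geq0$, and the level curves of $H_1$ over $\Theta$ are $y=1/(s+\log\sin\vartheta)$. Put
\[
k_\infty(s)=\beta^{-1}\int_s^\infty w.
\]
This function is non-increasing, and $0\le k_\infty(s)\le C/s$ for some $C>0$. Since $\int^\infty ds/s$ diverges, there is a smooth non-decreasing function $\xi$ that is $0$ near $s_0$, is $1$ beyond some $s_*$, and satisfies $\xi'\le1/(2Cs)$. Then $k=\xi k_\infty$ satisfies $k'\le1/(2s^2)$.

For $\vartheta\in\Theta$ and $s\geq s_0$, declare the new level curve $\{H=e^{-s}\}$ to be
\begin{equation}\label{E:levels}
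y=\frac1{s+\log\sin\vartheta}+b(\vartheta)k(s).
\end{equation}
As $0<s+\log\sin\vartheta\le s$, we have $\partial_sy\le-1/(2s^2)$. Also $y\to0$ as $s\to\infty$, and $k=0$ near $s_0$. So the curves (\ref{E:levels}) foliate the same region as the old ones. They define a smooth function $s(\vartheta,y)$ there, which tends to infinity as $y\to0$.

All derivatives of the right side of (\ref{E:levels}) are bounded, and $|\partial_sy|^{-1}\le2s^2$. By implicit differentiation, each derivative of $s(\vartheta,y)$ is bounded by a constant times a power of $s$. Therefore $H=e^{-s}$ and all its derivatives tend to $0$ as $y\to0$, and $H$ extends smoothly by zero to $y\le0$. It agrees with $H_1$ wherever $bk=0$, so we can extend it by $H_1$ to the rest of the surface.

The closed orbit and trapping properties are unaffected. By (\ref{E:dt}), for $s\geq s_*$ the travel time has increased by $-e^s\beta k'(s)=e^sw(s)$. It now equals $\tau(s)$. After doing this in all four half disks, we take $h_*$ smaller than each of the four numbers $e^{-s_*}$. This proves theorem \ref{T:stairs}.\qed

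\appendix

\section{Proof of theorem \ref{T:reeb}}

Let $\pi:M\to\Sigma$ be the bundle, with fiber $\R/\Z$. Choose a connection form $\alpha_0$ with $d\alpha_0=\pi^*\omega$ for an area form $\omega$. The map $f$ of section \ref{S:model} is generated by a $1$-periodic Hamiltonian $K_\tau$, as $C^1$-small as we wish, supported in the interior of a fixed compact subsurface $\Sigma_0\neq\Sigma$. Trivialize the bundle over $\Sigma_0$, so that $\alpha_0=d\tau+\beta$ there, and put
\[
\alpha=\alpha_0+K_\tau\,d\tau.
\]
Over $\Sigma_0$ the kernel of $d\alpha$ is spanned by $\partial_\tau+X_{K_\tau}$. On this vector $\alpha$ takes the value $1+K_\tau+\beta(X_{K_\tau})>0$. So $\alpha$ is a contact form. Its Reeb flow is a time change of the suspension of $f$ over $\Sigma_0$, and is periodic elsewhere. By Abramov's formula it has zero entropy.

Suppose that the Reeb fields of contact forms $\alpha_n$ converge in $C^{1,\eps}$ to that of $\alpha$. Their return maps $g_n$ to the section $\{\tau=0\}$ near $G'$ converge to $f$ with $C^{1,\eps}$ bounds. On the section $d\alpha_n$ is an area form, and $g_n^*\alpha_n-\alpha_n$ is the differential of the return time. By proposition \ref{P:local}, for large $n$ the restriction of any first integral to the section is flat at $p_n$ or $q_n$. The integral is constant along orbits, so it is flat at that point as a function on $M$.\qed

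\section{Proof of theorem \ref{T:S3}}

We use Wilson's mirror construction \cite{W}, in the volume preserving form of \cite{Ku}. Let $P=S^1\times[-1,1]^2$, with coordinates $(\vartheta,x,z)$. Choose a Morse function $L(x,z)$ that is even in $z$, equals $x$ near $\{z=0\}$ and near the boundary of the square, and has a saddle. Choose $w(x,z)$ odd in $z$, zero near the boundary, and non-zero at all critical points of $L$. The vector field
\[
X_P=w\,\partial_\vartheta-L_z\,\partial_x+L_x\,\partial_z
\]
is nowhere zero, preserves volume, and equals $\partial_z$ near $\partial P$. It has a hyperbolic closed orbit $\gamma$ over the saddle, parallel to the core of $P$. The reflection $z\mapsto-z$ reverses $X_P$. So an orbit entering at $(\vartheta,x,-1)$ either stays in $P$ or leaves at $(\vartheta,x,1)$.

Let $X_0$ be the Hopf field on $S^3$. Choose an embedded annulus $A$ transverse to $X_0$ whose core is a figure-eight knot. By Moser's theorem on $A$, a short flow-out of $A$ can be identified with $P$ so that $X_0$ and the volume form are constant multiples of $\partial_z$ and $d\vartheta\wedge dx\wedge dz$. Replace $X_0$ there by the same multiple of $X_P$, and call the result $X$.

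Consider an ergodic measure for $X$. Suppose that its typical orbits cross the entry face of $P$. The return map to that face agrees almost everywhere with the return map of $X_0$, which is pointwise periodic, so the entropy is zero. Otherwise the measure is carried by the complement of $P$, where $X=X_0$, or by $P$, where the flow is an isometric extension of a surface flow. Again the entropy is zero. So $X$ has zero topological entropy.

Let $Y$ be a smooth vector field $C^0$-close to $X$. Its return map on a small disk transverse to $\gamma$ is $C^0$-close to that of $X$. It has a fixed point, because a hyperbolic fixed point has non-zero index. The resulting closed orbit runs once around a tubular neighborhood of $\gamma$, transversely to the meridian disks, so it is a figure-eight knot. By \cite[Theorem 5.1]{EG}, every closed orbit of a nowhere vanishing vector field on $S^3$ with a stratified first integral is obtained from the unknot by cablings and connected sums. The figure-eight knot is hyperbolic, so it is not of this form. Hence $Y$ has no stratified first integral.\qed

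\begin{thebibliography}{99}
\bibitem{Ba} A. Banyaga, \emph{Formes-volume sur les vari\'et\'es \`a bord}, Enseign. Math. 20 (1974).
\bibitem{BF} A. Bolsinov and A. Fomenko, \emph{Integrable Hamiltonian systems: geometry, topology, classification}, Chapman \& Hall/CRC, 2004.
\bibitem{B} B. Bramham, \emph{Periodic approximations of irrational pseudo-rotations using pseudoholomorphic curves}, Ann. of Math. 181 (2015); arXiv:1204.4694.
\bibitem{BK} M. Brandenbursky and M. Khanevsky, \emph{$C^0$-gap between entropy-zero Hamiltonians and autonomous diffeomorphisms of surfaces}, arXiv:2105.15038.
\bibitem{Cr} J. Cresson, \emph{About analytic non integrability}, arXiv:math/0509547.
\bibitem{EG} J. Etnyre and R. Ghrist, \emph{Stratified integrals and unknots in inviscid flows}, Contemp. Math. 246 (1999); arXiv:math/9905009.
\bibitem{EN} H. Eynard-Bontemps and A. Navas, \emph{(Arc-)connectedness for the space of $\Z^d$-actions by $C^2$ diffeomorphisms on 1-dimensional manifolds}, arXiv:2103.06940.
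\bibitem{FH} J. Franks and M. Handel, \emph{Entropy zero area preserving diffeomorphisms of $S^2$}, Geom. Topol. 16 (2012).
\bibitem{GHS} H. Geiges, J. Hedicke and M. Sa\u{g}lam, \emph{Bott-integrable Reeb flows on 3-manifolds}, J. London Math. Soc. 109 (2024).
\bibitem{HPS} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.
\bibitem{HR} S. Hurder and A. Rechtman, \emph{Kuperberg dreams}, arXiv:2112.04281.
\bibitem{K1} A. Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES 51 (1980).
\bibitem{K2} A. Katok, \emph{Open problems in elliptic dynamics}, problem list.
\bibitem{Kh} M. Khanevsky, \emph{A gap in the Hofer metric between integrable and autonomous Hamiltonian diffeomorphisms on surfaces}, arXiv:2205.03492.
\bibitem{Ku} G. Kuperberg, \emph{A volume-preserving counterexample to the Seifert conjecture}, Comment. Math. Helv. 71 (1996).
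\bibitem{LC} P. Le Calvez, \emph{A finite dimensional approach to Bramham's approximation theorem}, Ann. Inst. Fourier 66 (2016).
\bibitem{LT} P. Le Calvez and F. Tal, \emph{Topological horseshoes for surface homeomorphisms}, arXiv:1803.04557.
\bibitem{Me} M. Meiwes, \emph{Topological entropy and orbit growth in link complements}, arXiv:2308.06047.
\bibitem{Mo} J. Moser, \emph{Stable and random motions in dynamical systems}, Princeton Univ. Press, 1973.
\bibitem{P} G. Paternain, \emph{Entropy and completely integrable Hamiltonian systems}, Proc. Amer. Math. Soc. 113 (1991).
\bibitem{S} S. Sternberg, \emph{Local $C^n$ transformations of the real line}, Duke Math. J. 24 (1957).
\bibitem{W} F. W. Wilson, \emph{On the minimal sets of non-singular vector fields}, Ann. of Math. 84 (1966).
\bibitem{Y} J.-C. Yoccoz, \emph{Centralisateurs et conjugaison diff\'erentiable des diff\'eomorphismes du cercle}, Ast\'erisque 231 (1995).
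\bibitem{Yo} L.-S. Young, \emph{Entropy of continuous flows on compact 2-manifolds}, Topology 16 (1977).
\end{thebibliography}

\end{document}
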